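\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[american]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{de}{Definition}[section]

\newcommand{\R}{{\bf R}}
\newcommand{\fine}{\hfill$\Box$\par\bigskip}

\begin{document}

\title{A short proof of Colesanti's functional\\
Rogers-Shephard inequality with equality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Colesanti proved that the difference function $\Delta f$ of a
log-concave function $f$ on $\R^n$ satisfies $\int\Delta f\le2^n\int f$, and
that the extremal functions are the exponentials supported on simplicial
cones. We give a short, self-contained proof of this result. The
simplification concerns the equality conditions, which we derive from a single
lemma. We do not assume any regularity of $f$, we do not modify it on the
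boundary of its support, and we do not invoke the Rogers-Shephard
characterization of simplices.
\end{abstract}

\section{Introduction and results}

Many inequalities for the volume $V_n$ of convex bodies in $\R^n$ have a
counterpart for integrals of functions. The Pr\'ekopa-Leindler inequality
corresponds in this way to the Brunn-Minkowski inequality (see
\cite{Gardner}). This paper is concerned with a counterpart of the inequality
of Rogers and Shephard \cite{RS1},
\begin{equation*}
V_n(K+(-K))\le\binom{2n}{n}V_n(K)\,,
\end{equation*}
whose extremal bodies, among those with interior points, are the simplices.
In Colesanti's functional version \cite{Colesanti}, convexity and the
difference body $K+(-K)$ are replaced by the following notions.

\begin{de}
A function $f:\R^n\to[0,\infty)$ is log-concave if
$v=-\log f:\R^n\to(-\infty,+\infty]$ is convex. We denote by $P_f$ the convex
set $\{x\,|\,f(x)>0\}$.
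\end{de}

\begin{de}
The difference function of $f:\R^n\to[0,\infty)$ is
\begin{equation*}
\Delta f(z)=\sup\left\{\sqrt{f(a)f(b)}\;|\;a,b\in\R^n\,,\;a-b=2z\right\}\,,
\quad z\in\R^n\,.
\end{equation*}
\end{de}

The main result of \cite{Colesanti} has three parts: an inequality, an example
showing that it is sharp, and the description of all extremal functions.

\begin{thm}\label{ineq}
Every log-concave function $f:\R^n\to[0,\infty)$ satisfies
\begin{equation}\label{main}
\int_{\R^n}\Delta f(z)\,dz\le2^n\int_{\R^n}f(x)\,dx\,.
\end{equation}
\end{thm}

\begin{thm}\label{sharp}
Put $g(x)=e^{-(x_1+\dots+x_n)}$ on $[0,\infty)^n$ and $g=0$ elsewhere. Then
$\Delta g(z)=e^{-(|z_1|+\dots+|z_n|)}$, and $g$ gives equality in
(\ref{main}).
\end{thm}

\begin{thm}\label{equal}
Suppose that a log-concave function $f\in L^1(\R^n)$, with
${\rm int}(P_f)\ne\emptyset$, gives equality in (\ref{main}). Then, for some
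invertible matrix $A$, some $x_0\in\R^n$ and some $c>0$, the function
$h(x)=cf(Ax+x_0)$ satisfies
\begin{equation*}
{\rm int}(P_h)=(0,\infty)^n\quad\mbox{and}\quad
h(x)=e^{-(x_1+\dots+x_n)}\;\mbox{ on }(0,\infty)^n\,.
\end{equation*}
\end{thm}

Artstein-Avidan, Einhorn, Florentin and Ostrover \cite{AEFO} extended
(\ref{main}) to two functions and general weights. Alonso-Guti\'errez,
Gonz\'alez Merino, Jim\'enez and Villa \cite{AGJV} found the equality
conditions for two functions and equal weights, assuming the functions
continuous on their supports. Both papers build on Colesanti's proof of
(\ref{main}).

That proof, like the one of Theorem \ref{sharp}, takes a few lines. We include
both and claim no novelty for them. Nearly all the work in \cite{Colesanti}
goes into Theorem \ref{equal}, which takes two lemmas and fifteen steps and
relies on a theorem of Brascamp and Lieb \cite{BL} and on the characterization
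of simplices in \cite[Lemma 4]{RS1}. From that argument we keep the idea of
forcing equality in two midpoint inequalities, the resulting identity for
intersections of translates of the support, and the choice $z=0$ to obtain a
cone (Steps 5, 7, 8 and 10 there). Three changes shorten the proof.

\begin{enumerate}
\item We pass to the limit in the midpoint inequalities along almost
maximizing pairs. This uses the continuity of $f$ only at interior points of
$P_f$. So there is no need to regularize $f$, to show that the supremum
defining $\Delta f$ is attained, or to study the continuity of $\Delta f$.

\item We divide one midpoint equality by the other, which shows at once that
$\log f$ is affine. In \cite{Colesanti} this is reached by first showing that
the support is a cone and that $\log f$ is homogeneous, and then identifying
the maximizing pairs.

\item We work with the cone itself and show directly that a basis of extreme
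vectors generates it. The fact behind this is Yudin's theorem on lattice cones
\cite{Yudin} (see also \cite{AT,BF}). We prove what we need of it, using the
classical notion of disjointness in a vector lattice.
\end{enumerate}

The three theorems are proved in \S\ref{proofs}. In \S\ref{bodies} we recover
from them a theorem of Rogers and Shephard on the convex hull of $K$ and $-K$,
with its equality conditions.

\section{Proof of the main results}\label{proofs}

We use only the following textbook facts about convexity (see
\cite{Rockafellar,Schneider}). The boundary of a convex set is a null set. If
a convex set has interior $U\ne\emptyset$ and closure $C$, then
$U={\rm int}(C)$, $C={\rm cl}(U)$ and $\frac12(U+C)\subset U$; such a set is
bounded if its volume is finite. A convex function
$v:\R^n\to(-\infty,+\infty]$ has an affine minorant and is continuous in the
interior of $\{v<\infty\}$. A compact convex set is the convex hull of its
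extreme points.

If $f$ is log-concave, the sets $\{f>t\}$ and $\{\Delta f>t\}$, $t\ge0$, are
convex, the second being a linear image of
$\{(a,b)\,|\,f(a)f(b)>t^2\}$. Hence $f$ and $\Delta f$ are measurable.

\bigskip

\noindent{\bf Proof of Theorem \ref{ineq}.} The case $\int f=\infty$ is
trivial. If $\int f=0$, then $P_f$ lies in a hyperplane, and so does
$\{\Delta f>0\}$. By homogeneity we may therefore suppose that $\int f=1$.
Then $F(z)=\int_{\R^n}f(x+z)f(x)\,dx$ also has integral $1$. For all $a,b,w$,
\begin{equation}\label{mid}
f\left(\frac{w+a}{2}\right)\ge\sqrt{f(a)f(w)}\,,\qquad
f\left(\frac{w+b}{2}\right)\ge\sqrt{f(b)f(w)}\,.
\end{equation}
If $a-b=2z$, the substitution $x=\frac12(w+b)$ gives
\begin{equation}\label{subst}
\int_{\R^n}f\left(\frac{w+a}{2}\right)f\left(\frac{w+b}{2}\right)dw=2^nF(z)\,.
\end{equation}
By (\ref{mid}), this integral is at least $\sqrt{f(a)f(b)}$. Thus
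\begin{equation}\label{point}
\Delta f(z)\le2^nF(z)\,,\quad\forall z\in\R^n\,,
\end{equation}
and integration yields (\ref{main}).\fine

\noindent{\bf Proof of Theorem \ref{sharp}.} Write $s^\pm=\max\{\pm s,0\}$. If
$a,b\in[0,\infty)^n$ and $a-b=2z$, then $a_i+b_i\ge2|z_i|$, with equality for
$a_i=2z_i^+$, $b_i=2z_i^-$. This gives the formula for $\Delta g$, so
$\int\Delta g=2^n$, while $\int g=1$.\fine

For the rest of this section $f$ is as in Theorem \ref{equal}, and
\begin{equation*}
v=-\log f\,,\qquad U={\rm int}(P_f)\,,\qquad C={\rm cl}(P_f)\,.
\end{equation*}
For small $t>0$ the convex set $\{f\ge t\}$ has interior points and finite
volume. Hence {\em the sets $\{f\ge t\}$, $t>0$, are bounded}. Since $v$ has
an affine minorant, $f$ is bounded on these sets, and so {\em $f$ is bounded}.

\begin{lm}\label{key}
For every $z\in U-U$:\\
i) there are $a,b\in C$ with $a-b=2z$ and $(2U-a)\cap(2U-b)=U$;\\
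ii) the quotient $f(x+z)/f(x)$ is constant for $x\in U\cap(U-z)$.
\end{lm}

\noindent{\bf Proof.} Normalize $\int f=1$. Equality in (\ref{main}) means
that (\ref{point}) is an equality almost everywhere, hence at the points of
some sequence $z_k\to z$. The function $F$ is continuous because
$f\in L^2(\R^n)$, and $F(z)>0$ because $U\cap(U-z)$ is open and non-empty. So
we can choose $a_k,b_k$ with
\begin{equation*}
a_k-b_k=2z_k\,,\qquad\sqrt{f(a_k)f(b_k)}\to2^nF(z)>0\,.
\end{equation*}
As $f$ is bounded, $a_k$ and $b_k$ eventually lie in one of the bounded sets
$\{f\ge t\}$, $t>0$. Along a subsequence,
\begin{equation*}
a_k\to a\in C\,,\quad b_k\to b\in C\,,\quad
f(a_k)\to\alpha>0\,,\quad f(b_k)\to\beta>0\,,
\end{equation*}
where $a-b=2z$ and $\sqrt{\alpha\beta}=2^nF(z)$. If $w\in U$, the points
$\frac12(w+a)$ and $\frac12(w+b)$ lie in $U$, where $f$ is continuous. Writing
(\ref{mid}) for $a_k,b_k$ and letting $k\to\infty$, we get
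\begin{equation}\label{lim}
f\left(\frac{w+a}{2}\right)\ge\sqrt{\alpha f(w)}\,,\qquad
f\left(\frac{w+b}{2}\right)\ge\sqrt{\beta f(w)}\,,\qquad\forall w\in U\,.
\end{equation}
Let $\Phi(w)$ be the integrand in (\ref{subst}). Then
\begin{equation*}
2^nF(z)=\int_{\R^n}\Phi\,dw\ge\int_U\Phi\,dw
\ge\sqrt{\alpha\beta}\int_Uf\,dw=2^nF(z)\,,
\end{equation*}
so both inequalities in this chain are equalities.

By the first, $\Phi=0$ almost everywhere outside $U$. But $\Phi>0$ on the open
set $W=(2U-a)\cap(2U-b)$, which contains $U$. Thus $W\setminus C$ is open and
null, hence empty, and $W\subset{\rm int}(C)=U$. This proves {\em i}).

By the second, both inequalities (\ref{lim}) are equalities throughout $U$,
since their sides are positive and continuous there. If $x\in U\cap(U-z)$,
then $w=2x-b$ lies in $W=U$. Dividing the two equalities at this point gives
$f(x+z)/f(x)=\sqrt{\alpha/\beta}$, which proves {\em ii}).\fine

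\noindent{\bf Proof of Theorem \ref{equal}.}
{\em Step 1. The function $v$ is affine in $U$.}

Let $x,y\in U$ have midpoint $m$. Lemma \ref{key} {\em ii}), with
$z=m-x=y-m$, gives $f(m)/f(x)=f(y)/f(m)$, that is,
$v(m)=\frac12(v(x)+v(y))$. Being continuous in $U$, $v$ is affine there.

\bigskip

{\em Step 2. After a translation, $C$ is a cone with a compact base.}

Lemma \ref{key} {\em i}), with $z=0$, gives a point $x_0$ such that
$2U-x_0=U$. Replace $f$ by $f(\cdot+x_0)$, which satisfies the same
assumptions. Now $2U=U$, and by convexity $tU=U$ for all $t>0$. Hence $C$ is a
closed convex cone, $C+U\subset U$ and $U-U=\R^n$.

Write $v=\gamma+\ell$ in $U$, with $\gamma\in\R$ and $\ell$ linear. The set
$C\cap\{\ell\le1\}$ is bounded, since it lies in the closure of
$U\cap\{\ell<2\}\subset\{f\ge e^{-\gamma-2}\}$. So $\ell>0$ on
$C\setminus\{0\}$, and $C$ is generated by the compact convex set
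$S=C\cap\{\ell=1\}$.

\bigskip

{\em Step 3. The cone $C$ is generated by a basis of $\R^n$.}

For $a,b\in C$, write $a\perp b$ if, for every $w\in\R^n$,
\begin{equation*}
w+a\in C\;\mbox{ and }\;w+b\in C\quad\Longrightarrow\quad w\in C\,.
\end{equation*}
This relation is symmetric, and $a\perp0$. It is also {\em additive}: if
$a\perp b$ and $a\perp b'$, then $a\perp(b+b')$. Indeed, let $w+a$ and
$w+b+b'$ lie in $C$. Then $w+b+a\in C$, so $a\perp b'$ gives $w+b\in C$, and
$a\perp b$ gives $w\in C$.

Every vector of $\R^n$ has the form $a-b$ with $a\perp b$. Indeed, by Lemma
\ref{key} {\em i}) and Step 2, it has the form $a-b$ with $a,b\in C$ and
$(U-a)\cap(U-b)=U$. If $w+a,w+b\in C$ and $u\in U$, then $w+u$ lies in this
intersection, and letting $u\to0$ gives $w\in C$.

Since $S$ spans $\R^n$, there is a basis $e_1,\dots,e_n$ of $\R^n$ made of
extreme points of $S$. We claim that
\begin{equation}\label{disj}
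se_i\perp te_j\quad\mbox{for }i\ne j\mbox{ and }s,t>0\,.
\end{equation}
Write $se_i-te_j=a-b$ with $a\perp b$, and put $w=se_i-a=te_j-b$. Then
$w+a=se_i$ and $w+b=te_j$ lie in $C$, so $w\in C$. As $e_i$ is extreme in $S$,
two elements of $C$ with sum $se_i$ must be multiples of $e_i$. Thus $w$ is a
multiple of $e_i$, and likewise of $e_j$. Hence $w=0$, which proves
(\ref{disj}).

Now let $x=\sum x_ie_i\in C$, and put $p=\sum x_i^+e_i$, $q=\sum x_i^-e_i$. No
index contributes to both sums, so (\ref{disj}) and additivity give
$p\perp q$. Since $-q+p=x$ and $-q+q=0$ lie in $C$, we obtain $-q\in C$.
Therefore $0\le\ell(-q)=-\sum x_i^-$, and all the $x_i$ are nonnegative. So
$C=\{\sum x_ie_i\,|\,x_1,\dots,x_n\ge0\}$.

\bigskip

To conclude, let $A$ be the matrix with columns $e_1,\dots,e_n$. It maps
$(0,\infty)^n$ onto ${\rm int}(C)=U$, and $\ell(Ax)=x_1+\dots+x_n$. The
theorem holds with this $A$, the point $x_0$ of Step 2 and $c=e^\gamma$.\fine

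\section{An application to convex bodies}\label{bodies}

The next theorem is due to Rogers and Shephard \cite{RS2}. The inequality was
deduced from (\ref{main}) in \cite{Colesanti}, and a functional treatment of
the equality conditions appears in \cite{AGJV}. By \S\ref{proofs}, this route
requires no prior characterization of simplices.

\begin{thm}
Let $K\subset\R^n$ be a convex body with interior points, with $0\in K$, and
let $L$ be the convex hull of $K\cup(-K)$. Then $V_n(L)\le2^nV_n(K)$, with
equality if and only if $K$ is a simplex with a vertex at the origin.
\end{thm}

\noindent{\bf Proof.} Let $\|x\|_K=\inf\{t>0\,|\,x\in tK\}\in[0,\infty]$ and
$f=e^{-\|\cdot\|_K}$. Since $L$ is the union of the sets
$\lambda K-(1-\lambda)K$, $0\le\lambda\le1$, we have
\begin{equation*}
\|z\|_L=\inf\{\|p\|_K+\|q\|_K\;|\;p-q=z\}\,,
\end{equation*}
so $\Delta f=e^{-\|\cdot\|_L}$. Integration over level sets gives
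$\int f=n!\,V_n(K)$ and $\int\Delta f=n!\,V_n(L)$, and the inequality follows
from Theorem \ref{ineq}.

If $K$ is a simplex with a vertex at $0$, then $f=g$ in suitable linear
coordinates, and equality holds by Theorem \ref{sharp}. Conversely, assume
equality and apply Theorem \ref{equal}. The homogeneity of $\|\cdot\|_K$
forces $x_0=0$ and $c=1$. Hence
${\rm int}(K)=\{x\in{\rm int}(P_f)\,|\,\|x\|_K<1\}$ is the image under $A$ of
$\{x\in(0,\infty)^n\,|\,x_1+\dots+x_n<1\}$.\fine

\end{document}
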